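\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{col}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{examps}[thm]{Examples}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\supp}{\mathrm{supp}}

\begin{document}

\title{Uniform exactness for groups acting on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that uniform exactness passes to arbitrary amalgamated free products and HNN extensions, settling a problem raised by Ozawa. This follows from a reduction theorem for actions on trees and hyperbolic spaces, which has further applications.
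\end{abstract}

\maketitle

\section{Introduction}

Since the work of Haagerup and Thorbj{\o}rnsen \cite{HT05}, a central problem has been to decide when convergence of moments forces convergence of operator norms. For regular representations of groups, Louder and Magee \cite{LM25} showed that each limit group is a strong limit of \emph{some} sequence of free groups. Ozawa \cite{Oza26} recently introduced \emph{uniform exactness}, which makes \emph{every} convergent sequence of marked subgroups converge strongly, and he established it for free groups. He also proved that it is stable under extensions, free products and finite graph products, and pointed out that stability under amalgamated free products and HNN extensions was unclear. We prove this stability, with no assumption on the edge groups.

Throughout, $S$ denotes a finite symmetric subset of a group $G$ containing $1$. We call $S$ \emph{$(\eps, N)$-exact} if there is a map $\eta: G \to \Prob(G)$ such that
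\begin{equation*}
\supp\,\eta_x \subset xS^N \quad\text{and}\quad \|\eta_x - \eta_{xs}\|_1 \leq \eps \qquad (x \in G,\ s \in S).
\end{equation*}
The group $G$ is exact when such an $N$ exists for all $S$ and $\eps > 0$ (see \cite[Chapter 5]{BO08}). It is \emph{uniformly exact} when there is a function $N(k, \eps)$, called a \emph{modulus}, that works for all $S$ with $|S| \leq k$. Remark \ref{rmk: ultrapower} compares this with Ozawa's formulation. Our main theorem reduces the question for $S$ to sets that almost fix a point.

\begin{thm}\label{thm: main}
For every $k \in \N$ and $\eps > 0$ there is $M = M(k, \eps) \in \N$ with the following property. Let $X$ be a $\delta$-hyperbolic geodesic space, or a $\Lambda$-tree over any ordered abelian group $\Lambda$, in which case $\delta = 0$. Let $G$ act on $X$ by isometries, and let $S \subset G$ satisfy $|S| \leq k$. If the set
\begin{equation*}
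S_z = \{g \in S^M : d(z, gz) \leq M\delta\}
\end{equation*}
is $(\eps, N)$-exact for every $z \in X$, then $S$ is $(5\eps, M(N+1))$-exact.
\end{thm}

The constant $M$ does not depend on how far $S$ moves the points of $X$. This is what is missing from the classical results of Dykema \cite{Dyk04} and Tu \cite{Tu01} on exactness of amalgams (see also \cite[Theorem 5.2.7]{BO08}), and it gives our first application.

\begin{col}\label{col: trees}
Let $G$ act on a simplicial tree, an $\R$-tree or any $\Lambda$-tree. If the point stabilizers are uniformly exact with a common modulus, then $G$ is uniformly exact, with a modulus depending only on theirs. In particular, if $A$ and $B$ are uniformly exact, then so are every amalgamated free product $A \ast_C B$ and every HNN extension $A\ast_C$.
\end{col}

Taking trivial stabilizers gives an elementary proof of Ozawa's theorem for free groups. The corollary also covers all one-relator groups, Higman's group and the Burger--Mozes groups (see Examples \ref{examps}). As in \cite{Oza26}, a common modulus yields strong convergence. No compatibility between the actions is needed below, so the splittings may degenerate in the limit.

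\begin{col}\label{col: strong}
Let $\varphi_n: \F_r \to G_n$ be marked groups converging to $\varphi_\infty: \F_r \to G_\infty$. Suppose that each $G_n$, $n \in \N$, acts on a $\Lambda_n$-tree, and that all the point stabilizers are uniformly exact with one common modulus. Then
\begin{equation*}
\lim_{n \to \infty} \|\lambda_{G_n}(\varphi_n(b))\| = \|\lambda_{G_\infty}(\varphi_\infty(b))\| \qquad \text{for all } b \in \C[\F_r].
\end{equation*}
\end{col}

The closest earlier work is the main technical theorem of \cite{Oza26}, a boundary amenability result for actions on $\Lambda$-trees. It assumes that the group has only countably many amenable subgroups, that approximate arc stabilizers are amenable, and that the action has finite $\Lambda$-rank. Theorem \ref{thm: main} needs none of these, and so it also has a consequence for ordinary exactness.

\begin{col}\label{col: exact}
A group acting on an $\R$-tree, or on any $\Lambda$-tree, with exact point stabilizers is exact.
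\end{col}

Our last application uses the case $\delta > 0$. It is the uniform version of a theorem of Ozawa \cite{Oza06} and Dadarlat--Guentner \cite{DG07}, which we use in the proof.

\begin{col}\label{col: relhyp}
A finitely generated group that is hyperbolic relative to finitely many uniformly exact subgroups is uniformly exact.
\end{col}

This includes all hyperbolic groups. The torsion-free case is conjectured in \cite{Oza26}, and is proved there under a tameness assumption at infinity.

\subsection*{Remarks to the reader}
Fix a base point $o \in X$. We assign to each $x \in G$ a random point $q(x)$ on a geodesic from $o$ to $xo$, so that neighbours in the Cayley graph usually receive almost the same point (Lemma \ref{lem: heights}). We then arrange that $x^{-1}q(x)$ stays near a finite set of bounded size (Lemma \ref{lem: points}). In both steps a certain distance changes by $t \mapsto \pm t + c$, where $c$ ranges over boundedly many values. Such moves generate a graph of polynomial growth, whatever the sizes of the numbers $c$.

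Retreating along geodesics goes back to Adams \cite{Ada94}. Polynomial growth for finite systems of isometries is familiar from Gaboriau--Levitt--Paulin \cite{GLP94}, a circle of ideas also used in \cite{Oza26}. The random partition in Lemma \ref{lem: cluster} is the one of C\u{a}linescu--Karloff--Rabani \cite{CKR04}, with the volume ratio estimate of \cite{FRT04}.

\section{Preliminaries and Notations}

If $S$ is $(\eps, N)$-exact, then so is every conjugate of $S$, and $N$ may be increased. The property does not depend on the ambient group: $\eta$ restricts to $\langle S\rangle$, and it extends from $\langle S\rangle$ by translating along coset representatives. In particular, a modulus for $G$ is a modulus for all its subgroups.

\begin{rmk}\label{rmk: ultrapower}
In \cite{Oza26}, $G$ is called uniformly exact if the ultrapower $G^\cU$ acts amenably on $(\ell_\infty G)^\cU$. This agrees with the definition above. Indeed, putting $\xi^x = x\eta_{x^{-1}}$, we see that $S$ is $(\eps, N)$-exact if and only if there is $\xi: G \to \Prob(S^N)$ with $\|\xi^{sx} - s\xi^x\|_1 \leq \eps$ for all $x$ and $s$. If a finite set $S \subset G^\cU$ is represented by sets $S_n \subset G$ of bounded size, then $S^{N+1}$ is naturally identified with $S_n^{N+1}$ for $\cU$-almost all $n$. So, given a modulus, the maps $\xi_n$ define approximately equivariant means for $G^\cU$. Conversely, suppose $|S_n| \leq k$ and $S_n$ is not $(\eps, n)$-exact. If the action were amenable, then so would be its restriction to $\langle S\rangle$. A mean supported on some $S^N$, with error less than $\eps$, would then lift to $\cU$-almost every $n$, a contradiction.
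\end{rmk}

\begin{defn}\label{defn: spaces}
The pair $(X, \delta)$ is always of one of the following two kinds.
\begin{enumerate}
\item $X$ is a geodesic metric space, $\Lambda = \R$ and $\delta > 0$.
\item $X$ is a $\Lambda$-tree \cite{Chi01} and $\delta = 0$. A simplicial tree is identified with its vertex set, which is a $\Z$-tree.
\end{enumerate}
We fix $o \in X$ and write $|y| = d(o, y)$ and $(y|y') = \frac12(|y| + |y'| - d(y, y')) \in \Lambda$. In both cases we have the hyperbolicity inequality
\begin{equation}\label{eqn: hyp}
(y|y'') \geq \min\{(y|y'), (y'|y'')\} - \delta \qquad (y, y', y'' \in X).
\end{equation}
For $t \in \Lambda$, put $[t] = \delta\lfloor t/\delta\rfloor$ in case (1) and $[t] = t$ in case (2). The map $t \mapsto [t]$ is non-decreasing, and $t - \delta \leq [t] \leq t$.
\end{defn}

\begin{lem}\label{lem: hyp}
Let $v, y, y' \in X$.
\begin{enumerate}
\item If $(v|y) > (v|y') + \delta$, then $(v|y')$ is within $\delta$ of $(y|y')$.
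\item If $p$ and $p'$ lie on geodesics from $o$ to $y$ and to $y'$ respectively, then
\begin{equation*}
d(p, p') \leq |p| + |p'| - 2\min\{|p|, |p'|, (y|y')\} + 4\delta.
\end{equation*}
\end{enumerate}
\end{lem}

\begin{proof}
(1) By \eqref{eqn: hyp}, $(y|y') \geq (v|y') - \delta$ and $(v|y') \geq \min\{(v|y), (y|y')\} - \delta$. The hypothesis shows that this minimum cannot be $(v|y)$.

(2) We have $(p|y) = |p|$ and $(p'|y') = |p'|$. Apply \eqref{eqn: hyp} twice to bound $(p|p')$ from below.
\end{proof}

The next lemma is the source of all the uniformity.

\begin{lem}\label{lem: cluster}
For every $m \in \N$ and $\eps > 0$ there is $K = K(m, \eps)$ with the following property. Let $T \subset \Lambda$ be countable, and let $C \subset \Lambda$ have at most $m$ elements. Then there is a random map $\kappa$ from $T$ to a fixed countable family of subsets of $\Lambda$, each of cardinality at most $K$, such that
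\begin{enumerate}
\item $[t] \in \kappa(t)$ for all $t \in T$; and,
\item $\bP(\kappa(t) \neq \kappa(t')) \leq \eps$ whenever $t' \in T$ is within $6\delta$ of $\pm t + C$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $C' = \{[c] + i\delta : c \in C,\ i \in \Z,\ |i| \leq 9\}$. For $t, t'$ as in (2) we have $[t'] \in \pm[t] + C'$. Let $A$ be the countable subgroup of $\Lambda$ generated by $C'$ and $\{[t] : t \in T\}$. Make $A$ into a graph by joining $a$ to $\pm a \pm c$ for $c \in C'$. Since $A$ is abelian and $|C'| \leq 19m$, the balls of this graph satisfy
\begin{equation*}
|B(a, j)| \leq 2(2j+1)^{19m}.
\end{equation*}

Give the elements of $A$ independent uniform labels in $[0, 1]$, and independently choose $j$ uniformly from $\{1, \dots, J\}$. Let $c(a)$ be the element of $B(a, j)$ with the smallest label. If $a'$ is adjacent to $a$, then
\begin{equation*}
B(a, j-1) \subset B(a', j) \subset B(a, j+1).
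\end{equation*}
Thus $c(a) = c(a')$ whenever the smallest label in $B(a, j+1)$ occurs in $B(a, j-1)$. Using $1 - \alpha \leq \log(1/\alpha)$, we get
\begin{equation*}
\bP(c(a) \neq c(a')) \leq \frac1J \sum_{j=1}^J \log\frac{|B(a, j+1)|}{|B(a, j-1)|} \leq \frac2J \log\big(2(2J+3)^{19m}\big).
\end{equation*}
Choose $J = J(m, \eps)$ so that this is at most $\eps$. Then set $\kappa(t) = B(c([t]), J)$ and $K = 2(2J+1)^{19m}$.
\end{proof}

\section{Proof of the Main Results}

Fix $k, \eps, X, G$ and $S$ as in Theorem \ref{thm: main}. We may assume that $G = \langle S\rangle$, so $G$ is countable. For $u, v \in G$ we abbreviate $|u| = |uo|$ and $(u|v) = (uo|vo)$. Directly from the definitions,
\begin{equation}\label{eqn: identities}
(x|xu) + (x^{-1}|u) = |x|, \qquad |xu| = |x| + |u| - 2(x^{-1}|u).
\end{equation}
Define
\begin{equation*}
f(x) = \min_{s \in S}\, (x|xs) = |x| - \max_{s \in S}\, (x^{-1}|s).
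\end{equation*}
In a tree, $f(x)$ is the distance from $o$ to the convex hull of $xSo$. In general, $0 \leq f(x) \leq |x|$. We first replace $f$ by a random local minimum that is nearly constant along most edges.

\begin{lem}\label{lem: heights}
There are $R = R(k, \eps)$ and a random function $\tau: G \to \Lambda$ such that, for all $x \in G$ and $s \in S$,
\begin{enumerate}
\item $\tau(x) \leq f(x)$, and $\tau(x) = f(y)$ for some $y \in xS^R$; and,
\item $\bP(|\tau(x) - \tau(xs)| > 2\delta) \leq \eps$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $L = \lceil 3/\eps\rceil$. Call $z \in G$ a \emph{sink} if
\begin{equation*}
(z|y) \geq f(z) - \delta \qquad \text{for all } y \in zS^{2L+2}.
\end{equation*}
Applying \eqref{eqn: hyp} to $y, z, ys$, we find that every sink $z$ satisfies
\begin{equation}\label{eqn: sink}
f(y) \geq f(z) - 2\delta \qquad \text{for all } y \in zS^{2L+1}.
\end{equation}
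Choose $i$ uniformly from $\{1, \dots, L\}$, and let $U$ be the set of $x$ such that $xS^i$ contains a sink. Word distance to the set of sinks changes by at most $1$ along an edge. So the probability that exactly one of $x$ and $xs$ lies in $U$ is at most $1/L \leq \eps/3$.

\emph{Near the sinks.} For $x \in U$, put $\tau(x) = \min\{f(y) : y \in xS^i\}$. Suppose $x, xs \in U$, and pick a sink $z \in xS^i$. Then $xsS^i \subset zS^{2L+1}$, so \eqref{eqn: sink} gives
\begin{equation*}
\tau(xs) \geq f(z) - 2\delta \geq \tau(x) - 2\delta.
\end{equation*}
By symmetry, $|\tau(x) - \tau(xs)| \leq 2\delta$.

\emph{Away from the sinks.} If $x$ is not a sink, there is $u \in S^{2L+2}$ with $(x|xu) < (x|xs) - \delta$ for all $s \in S$. By \eqref{eqn: identities}, this means $(x^{-1}|u) > (x^{-1}|s) + \delta$. By Lemma \ref{lem: hyp}(1), each $(x^{-1}|s)$ is then within $\delta$ of the set
\begin{equation*}
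C_0 = \{(u|s) : u \in S^{2L+2},\ s \in S\},
\end{equation*}
which does not depend on $x$. Now \eqref{eqn: identities} gives
\begin{equation*}
f(xs) - f(x) = |s| - 2(x^{-1}|s) + \max_{s' \in S}\, (x^{-1}|s') - \max_{s' \in S}\, ((xs)^{-1}|s').
\end{equation*}
Hence, if neither $x$ nor $xs$ is a sink, $f(xs)$ is within $4\delta$ of $f(x) + C$, where
\begin{equation*}
C = \{|s| - 2c_1 + c_2 - c_3 : s \in S,\ c_1, c_2, c_3 \in C_0\}, \qquad |C| \leq k^{6L+10}.
\end{equation*}
Apply Lemma \ref{lem: cluster} to $T = f(G)$, $C$ and $\eps/3$, obtaining $\kappa$ and $K = K(k^{6L+10}, \eps/3)$. Let $\cG$ be the random graph with vertex set $G \setminus U$, in which $x$ is joined to $xs$ when $\kappa(f(x)) = \kappa(f(xs))$. No vertex of $\cG$ is a sink. So the probability that $x$ and $xs$ both lie outside $U$ but are not joined is at most $\eps/3$. On each component of $\cG$, the function $[f]$ takes at most $K$ values.

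Let $f_j(x)$ be the minimum of $f$ on the ball of radius $j$ about $x$ in $\cG$. The sequence $([f_j(x)])_{j \geq 0}$ is non-increasing and takes at most $K$ values. If $x$ and $xs$ are joined in $\cG$, then both $f_j(x)$ and $f_j(xs)$ lie between $f_{j+1}(x)$ and $f_{j-1}(x)$. Consequently $[f_j(x)] = [f_j(xs)]$ for all but at most $2K$ values of $j \geq 1$.

Let $J = \lceil 6K/\eps\rceil$. Choose $j$ uniformly from $\{1, \dots, J\}$, independently of $i$ and $\kappa$, and put $\tau(x) = f_j(x)$ for $x \notin U$. Given that $x$ and $xs$ are joined in $\cG$, we have $|\tau(x) - \tau(xs)| \leq \delta$ except with probability $2K/J \leq \eps/3$.

Adding the three exceptional probabilities proves (2). Condition (1) holds with $R = \max\{L, J\}$.
\end{proof}

Next we locate, relative to $x$, the point at distance $\tau(x)$ from $o$ on the way to $xo$.

\begin{lem}\label{lem: points}
There are $m = m(k, \eps)$, a countable family $\mathcal{A}$ of subsets of $X$ of cardinality at most $m$, and a random assignment $x \mapsto (A(x), a(x))$ with $a(x) \in A(x) \in \mathcal{A}$, such that the following holds. For all $x \in G$ and $s \in S$, with probability at least $1 - 2\eps$,
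\begin{equation}\label{eqn: good}
A(x) = A(xs) \quad\text{and}\quad d(a(x), s\,a(xs)) \leq 18\delta.
\end{equation}
\end{lem}

\begin{proof}
Take $R$ and $\tau$ from Lemma \ref{lem: heights}, and put $h(x) = |x| - \tau(x) \geq 0$. Since $\tau(x) \leq (x|xs)$, Equation \eqref{eqn: identities} gives
\begin{equation}\label{eqn: upper}
(x^{-1}|s) \leq h(x) \qquad (s \in S).
\end{equation}
Also $\tau(x) = (y|ys')$ for some $y \in xS^R$ and $s' \in S$. By \eqref{eqn: hyp}, one of $(x|y)$ and $(x|ys')$ is at most $\tau(x) + \delta$. So we can choose $u(x) \in S^{R+1}$, as a function of $x$ and $\tau(x)$, with
\begin{equation}\label{eqn: lower}
(x^{-1}|u(x)) \geq h(x) - \delta.
\end{equation}

Suppose that $|\tau(x) - \tau(xs)| \leq 2\delta$, and write $u = u(x)$. By \eqref{eqn: identities}, $h(xs)$ is within $2\delta$ of $h(x) + |s| - 2(x^{-1}|s)$. There are two cases.
\begin{itemize}
\item If $(x^{-1}|u) > (x^{-1}|s) + \delta$, then Lemma \ref{lem: hyp}(1) shows that $h(xs)$ is within $4\delta$ of $h(x) + |s| - 2(u|s)$.
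\item Otherwise \eqref{eqn: upper} and \eqref{eqn: lower} give $h(x) - 2\delta \leq (x^{-1}|s) \leq h(x)$. Then $h(xs)$ is within $6\delta$ of $-h(x) + |s|$.
\end{itemize}
As $(1|s) = 0$, in both cases $h(xs)$ is within $6\delta$ of $\pm h(x) + C$, where now
\begin{equation*}
C = \{|s| - 2(u|s) : u \in S^{R+1},\ s \in S\}, \qquad |C| \leq k^{R+2}.
\end{equation*}
Apply Lemma \ref{lem: cluster} to $T = \{|x| - f(y) : x, y \in G\}$, $C$ and $\eps$. We obtain $K = K(k^{R+2}, \eps)$ and a random map $\kappa$, which we take independent of $\tau$. With probability at least $1 - 2\eps$,
\begin{equation}\label{eqn: event}
|\tau(x) - \tau(xs)| \leq 2\delta \quad\text{and}\quad \kappa(h(x)) = \kappa(h(xs)).
\end{equation}

For each $u \in G$ fix a geodesic from $o$ to $uo$. For $t \geq 0$, let $\gamma_u(t)$ be its point at distance $\min\{t, |u|\}$ from $o$. Define
\begin{equation*}
a(x) = \gamma_{u(x)}([h(x)]), \qquad A(x) = \{\gamma_u(t) : u \in S^{R+1},\ t \in \kappa(h(x)),\ t \geq 0\}.
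\end{equation*}
Then $a(x) \in A(x)$ and $|A(x)| \leq m := k^{R+1}K$. Only countably many sets $A(x)$ can occur. It remains to show that \eqref{eqn: event} implies \eqref{eqn: good}, and the first half of \eqref{eqn: good} is immediate.

Let $q(x) = \gamma_x(\tau(x))$. The point $x^{-1}q(x)$ lies on a geodesic from $o$ to $x^{-1}o$, at distance $h(x)$ from $o$. By \eqref{eqn: lower} we have $|u(x)| \geq h(x) - \delta$, so $h(x) - \delta \leq |a(x)| \leq h(x)$. Lemma \ref{lem: hyp}(2) and \eqref{eqn: lower} therefore give
\begin{equation*}
d(q(x), x\,a(x)) = d(x^{-1}q(x), a(x)) \leq 6\delta \qquad (x \in G).
\end{equation*}
Moreover, $\tau(x)$ and $\tau(xs)$ are both at most $(x|xs)$, because $S$ is symmetric. On the event \eqref{eqn: event}, Lemma \ref{lem: hyp}(2) thus gives $d(q(x), q(xs)) \leq 6\delta$. Hence
\begin{equation*}
d(a(x), s\,a(xs)) = d(x\,a(x), xs\,a(xs)) \leq 18\delta. \qedhere
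\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Take $m$, $\mathcal{A}$ and $(A(x), a(x))$ from Lemma \ref{lem: points}, and put $M = 18(2m+1)$. Make each $A \in \mathcal{A}$ into a graph by joining $a$ to $a'$ when $d(a, sa') \leq 18\delta$ for some $s \in S$. Choose a root in every component, and let $z(A, a)$ be the root of the component of $a$. Multiplying the letters along a path from $a$ to its root, we can fix $w(A, a) \in S^m$ with
\begin{equation*}
d\big(a,\ w(A, a)\,z(A, a)\big) \leq 18m\delta.
\end{equation*}
Write $z(x) = z(A(x), a(x))$, $w(x) = w(A(x), a(x))$ and $\pi(x) = xw(x)$.

Suppose that \eqref{eqn: good} holds. Then $z(x) = z(xs) =: z$. The element
\begin{equation*}
g = \pi(x)^{-1}\pi(xs) = w(x)^{-1}s\,w(xs)
\end{equation*}
lies in $S^{2m+1} \subset S^M$. Passing through the points $a(x)$ and $s\,a(xs)$, we get
\begin{equation*}
d(z, gz) = d(w(x)z,\ s\,w(xs)z) \leq 18m\delta + 18\delta + 18m\delta = M\delta.
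\end{equation*}
So $g \in S_z$.

For each of the finitely many sets $E \subset S^M$ of the form $S_z$, fix a map $\eta^E: G \to \Prob(G)$ witnessing that $E$ is $(\eps, N)$-exact. With $E(x) = S_{z(x)}$, define
\begin{equation*}
\zeta_x = \mathbb{E}\big[\eta^{E(x)}_{\pi(x)}\big] \in \Prob(G).
\end{equation*}
This measure is supported in $xS^{m + MN} \subset xS^{M(N+1)}$. When \eqref{eqn: good} holds, the random measures defining $\zeta_x$ and $\zeta_{xs}$ are within $\eps$ of each other. Otherwise they are within $2$. Therefore $\|\zeta_x - \zeta_{xs}\|_1 \leq \eps + 2 \cdot 2\eps = 5\eps$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{col: trees} and \ref{col: exact}]
Here $\delta = 0$, so $S_z$ lies in the stabilizer of $z$, and $|S_z| \leq k^M$. If the stabilizers have a common modulus $N_0$, then Theorem \ref{thm: main} shows that
\begin{equation*}
N(k, 5\eps) = M\big(N_0(k^M, \eps) + 1\big), \qquad M = M(k, \eps),
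\end{equation*}
is a modulus for $G$. Amalgams and HNN extensions act on their Bass--Serre trees, with vertex stabilizers conjugate to the given groups. This proves Corollary \ref{col: trees}.

Now assume only that the stabilizers are exact. For fixed $S$ and $\eps$, there are only finitely many sets $S_z$, and each is $(\eps, N)$-exact for some $N$. Take the largest of these $N$ and apply Theorem \ref{thm: main}.
\end{proof}

The passage from a common modulus to strong convergence is due to Ozawa \cite{Oza26}. We include the short argument.

\begin{proof}[Proof of Corollary \ref{col: strong}]
Let $F \subset \F_r$ be a finite symmetric set containing $1$ and the support of $b$, and let $\eps > 0$. By Corollary \ref{col: trees}, there is an $N$ independent of $n$ such that $S = \varphi_n(F)$ is $(\eps, N)$-exact. Let $\eta$ be a witness. Let $T_n$ be right convolution by $\varphi_n(b)$ on $\ell^2(G_n)$, so that $\|T_n\| = \|\lambda_{G_n}(\varphi_n(b))\|$.

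Define an isometry $V$ by $Ve_x = e_x \otimes \eta_x^{1/2}$. Since $1 - \langle \eta_x^{1/2}, \eta_{xs}^{1/2}\rangle \leq \eps$, we have
\begin{equation*}
\|T_n - V^\ast(T_n \otimes 1)V\| \leq \eps\|b\|_1.
\end{equation*}
The range of $V$ lies in $\bigoplus_y \ell^2(yS^N) \otimes e_y$, and $T_n$ commutes with left translations. So $\|T_n\| \leq \|P_nT_nP_n\| + \eps\|b\|_1$, where $P_n$ is the projection onto $\ell^2(\varphi_n(F^N))$. For large $n$, this compression is the same matrix as $P_\infty T_\infty P_\infty$. Hence $\limsup_n \|T_n\| \leq \|T_\infty\| + \eps\|b\|_1$. The inequality $\liminf_n \|T_n\| \geq \|T_\infty\|$ follows by testing on finitely supported vectors.
\end{proof}

For Corollary \ref{col: relhyp} we use two known facts about a finitely generated group $G$ that is hyperbolic relative to $P_1, \dots, P_l$. First, if the $P_i$ are exact, then so is $G$ \cite{Oza06, DG07}. Second, $G$ acts properly by isometries on a proper hyperbolic geodesic space $X$ and permutes a family of pairwise disjoint open sets, the horoballs. The stabilizer of each horoball is conjugate to some $P_i$, and $G$ acts cocompactly on the complement $Y$ of the horoballs. One may take $X$ to be the cusped space of \cite{GM08}.

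\begin{proof}[Proof of Corollary \ref{col: relhyp}]
Fix $k$ and $\eps$, and put $M = M(k, \eps)$ and $\rho = M\delta$. Choose a compact set $D$ with $GD = Y$. By properness, the set $F = \{g \in G : d(D, gD) \leq 3\rho\}$ is finite. As $G$ is exact and the $P_i$ are uniformly exact, there is an $N$ such that the following symmetric sets containing $1$ are all $(\eps, N)$-exact: the subsets of $F$, and the subsets of any $P_i$ with at most $k^M$ elements.

Let $|S| \leq k$ and $z \in X$. If $d(z, Y) > \rho$, the closed $\rho$-ball about $z$ is connected and misses $Y$, so it lies in a single horoball $B$. Every $g \in S_z$ then satisfies $gz \in B \cap gB$, whence $gB = B$. Thus $S_z$ is conjugate into some $P_i$. If $d(z, Y) \leq \rho$, choose $x \in G$ with $d(x^{-1}z, D) \leq \rho$. Then $x^{-1}S_zx \subset F$.

In both cases $S_z$ is $(\eps, N)$-exact, and $N$ does not depend on $S$. Theorem \ref{thm: main} completes the proof.
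\end{proof}

\begin{examps}\label{examps}
A group of order at most $n$ has the constant modulus $n$. Repeated use of Corollary \ref{col: trees} gives the following.
\begin{enumerate}
\item All groups acting freely on $\Lambda$-trees, and in particular all free groups, share one modulus. Hence so do all fundamental groups of graphs of free groups. These include the generalized Baumslag--Solitar groups and the torsion-free simple lattices of Burger--Mozes \cite{BM00}. By Corollary \ref{col: strong}, the spectral radius of simple random walk is continuous along every convergent sequence of marked graphs of free groups.
\item Every one-relator group is uniformly exact. If the cyclically reduced relator involves only one generator, the group is a free product of a cyclic group and a free group. Otherwise it embeds in an HNN extension of a one-relator group with a shorter relator \cite[Section IV.5]{LS77}, and we induct on the length.
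\item Higman's group is uniformly exact, since it is built from four copies of $BS(1, 2)$ by amalgamation.
\item Suppose $G$ acts diagonally on a finite product of $\Lambda$-trees, and the point stabilizers have a common modulus. Then $G$ is uniformly exact, by induction on the number of factors.
\end{enumerate}
\end{examps}

\begin{rmk}
The proof is one-dimensional in an essential way, since the position of $x^{-1}q(x)$ on a segment is recorded by a single element of $\Lambda$. We do not know whether Corollary \ref{col: trees} extends to all actions on finite-dimensional CAT(0) cube complexes.
\end{rmk}

\end{document}
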